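\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,paralist,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Lo}{\mathrm{Lo}}
\newcommand{\Hi}{\mathrm{Hi}}
\newcommand{\lstart}{\mathsf{start}}
\newcommand{\lnext}{\mathsf{next}}
\newcommand{\lstop}{\mathsf{stop}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{Decidable Problems for Probabilistic Parity Automata\\ without Competing Leaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
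\maketitle

\begin{abstract}
We study whether a probabilistic parity automaton accepts words (i)~with positive probability, (ii)~with probability~1, and (iii)~with probabilities arbitrarily close to~1. Chatterjee and Tracol decided these problems for structurally simple automata, the third one in EXPSPACE. We introduce the larger class of \emph{coherent} automata, in which events of vanishing probability (leaks) may occur but do not compete. For coherent automata all three problems are PSPACE-complete and the value can be computed to any precision. Membership in the class is in PSPACE. The class contains all simple automata, all leaktight B\"uchi and coB\"uchi automata, and automata that are not leaktight. We also show that simplicity is a PSPACE-complete property, and that simple automata recognize exactly the $\omega$-regular languages. The result is sharp in the number of simultaneous leaks. With one leak the three problems are decidable. With two they are undecidable, even for leaktight automata with three priorities.
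\end{abstract}

\section{Introduction}

\noindent{\bf Probabilistic automata.}
A probabilistic automaton~\cite{Rab63,Paz71} chooses its next state at random, according to the current state and the letter read. With a parity condition, it gives each infinite word an acceptance probability~\cite{BGB12}. The supremum of these probabilities is the \emph{value} of the automaton.

\head{Qualitative decision problems.}
The \emph{positive} problem asks whether the value is non-zero, the \emph{almost} problem whether some word has acceptance probability~1, and the \emph{limit} problem whether the value is~1. All three are undecidable for parity conditions~\cite{BGB12,GO10}.

\head{Decidable subclasses.}
Chatterjee and Tracol~\cite{CT12} defined \emph{simple} automata by a semantic condition, and gave a sufficient condition for it, \emph{structural simplicity}, which covers hierarchical~\cite{CSV11} and $\#$-acyclic~\cite{GO10} automata. They showed that the positive and almost problems are PSPACE-complete on structurally simple automata, and that the limit problem and membership in that class are in EXPSPACE.

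The closest later work is by Fijalkow, Gimbert, Kelmendi and Oualhadj~\cite{FGKO15}. Their \emph{leaktight} automata strictly extend the structurally simple ones. For this class they show that the limit problem on finite words is PSPACE-complete and that the positive B\"uchi problem is decidable. To our knowledge, no larger class was known for the limit problem. They also announce decidability of the limit problem for leaktight parity automata. We show that this last statement fails if leaktightness is a property of the transitions alone, as in their definition (Theorem~\ref{t:undec} and Remark~\ref{r:fgko}).

L\"oding and Pirogov~\cite{LP20} obtain $\omega$-regularity from bounds on ambiguity. On finite words, the value can be approximated for hierarchical, polynomially ambiguous and eventually weakly ergodic automata~\cite{CSV17,CSV18,DJL18}. We know of no such result for leaktight automata.

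\head{Our contributions.}
A \emph{leak} is an event of positive but vanishing probability that changes the long-run behaviour of a run. Earlier classes exclude leaks between recurrence classes. We allow leaks, provided that those occurring together all favour acceptance, all favour rejection, or are a single leak. We call such automata \emph{coherent}.

\begin{compactenum}
\item Coherence is decidable in PSPACE. On coherent parity automata the positive, almost and limit problems are PSPACE-complete (Theorem~\ref{t:main}).
\item The value of a coherent automaton can be computed to any precision (Theorem~\ref{t:value}).
\item Every simple automaton is coherent, and deciding simplicity itself is PSPACE-complete (Theorem~\ref{t:simple}). So the decidability results of~\cite{CT12} hold for all simple automata, with PSPACE in place of EXPSPACE. The languages of simple automata are exactly the $\omega$-regular ones (Theorem~\ref{t:regular}).
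\item Leaktight B\"uchi, coB\"uchi and finite-word automata are coherent, and so are some automata that are not leaktight (Section~\ref{s:leaktight}).
\item One leak at a time always gives a coherent automaton. With two leaks all three problems become undecidable (Theorem~\ref{t:undec}).
\end{compactenum}

We build on the extended Markov monoid of~\cite{FGKO15}. The iteration $\sharp$, the recording of the least priority, and the use of factorization forests with a decreasing rank come from that paper and from Simon~\cite{Sim90,Sim94}. The new ingredients are the signs of leaks, a second iteration $\flat$ that lets leaks take effect, and the proof that these two iterations suffice. Proofs not given in the text are in the appendix.

\section{Preliminaries}

\noindent{\bf Probabilistic automata.}
An automaton $\A=(Q,\Sigma,\{M_a\}_{a\in\Sigma},\alpha,p)$ has finite sets $Q$ of states and $\Sigma$ of letters, rational stochastic matrices $M_a$, a rational initial distribution $\alpha$, and priorities $p:Q\to\mathbb N$. Let $\Pi=p(Q)$, let $I$ be the support of $\alpha$, and let $\theta$ be the least positive transition probability. The event $\Phi$ consists of the runs whose least priority seen infinitely often is even. For $w\in\Sigma^\omega$, its probability is $\Prb^w(\Phi)$ from $\alpha$, and $\Prb^w_q(\Phi)$ from a state $q$. The value is $\val(\A)=\sup_w\Prb^w(\Phi)$. B\"uchi and coB\"uchi automata are those with two priorities. When a word is cut into factors, we call the factors \emph{blocks} and the cut points \emph{boundaries}.

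\head{Simple and leaktight automata.}
Let $\mu_i$ be the distribution after $i$ letters of $w$. This process is \emph{simple}~\cite{CT12} if, for some $\lambda>0$, the total mass of the states with $\mu_i(q)\le\lambda$ tends to $0$. The automaton is simple if every word induces a simple process.

The automaton is \emph{leaktight}~\cite{FGKO15} if the following does not occur: the matrices of some words $u_1,u_2,\dots$ converge; they and their limit have idempotent supports; and for two recurrent states $r,q$ of the limit, the probability that $u_m$ leads from $r$ to $q$ is positive for all $m$ and tends to $0$.

\head{Normal form.}
A \emph{sink} is a state that no letter leaves. We delete unreachable states, merge all sinks of even priority into a sink $\top$ of priority $0$, merge the other sinks into a sink $\bot$ of priority $1$, and add $2$ to the remaining priorities. Either sink may be absent. Acceptance probabilities are unchanged. So is simplicity, since the mass of a sink never decreases. Leaktightness is preserved, since a forbidden sequence of words for the new automaton gives one for the old after passing to a subsequence and taking a fixed power.

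\head{Graphs.}
The \emph{priority} of a finite path is the least priority of its states after the first. For $u\in\Sigma^+$, let $M_u(s,k,t)$ be the probability that $u$ leads from $s$ to $t$ along a path of priority $k$. Let $[u]$ be the support of this array. In products with vectors, $M_u$ denotes the usual transition matrix.

A \emph{graph} is a set $X\subseteq Q\times\Pi\times Q$ of \emph{edges} with at least one edge leaving each state. Graphs are multiplied by
\[XY=\{(s,\min(k,l),t)\mid (s,k,q)\in X,\ (q,l,t)\in Y\},\]
so that $[uv]=[u][v]$. We write $X(R)$ for the set of successors of $R\subseteq Q$. A path from $s$ to $t$ of priority $k$ \emph{follows} $X$ if $(s,k,t)\in X$.

Let $E$ be an idempotent graph. Its \emph{classes} are its bottom strongly connected components. For a class $C$, let $\kappa(C)$ be the least priority of an edge inside $C$, and call $C$ \emph{even} or \emph{odd} as $\kappa(C)$ is. Each sink is a class. By idempotence:
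\begin{compactitem}
\item[(F1)] Every state has an edge into some class. If $(s,l,r)\in E$ with $r$ in a class $C$, then $(s,\min(l,\kappa(C)),t)\in E$ for all $t\in C$.
\end{compactitem}
Let $E^\sharp$ consist of the edges $(s,l,t)\in E$ with $t$ in a class $C$ and $l\le\kappa(C)$.

\head{Factorization forests.}
We use the following theorem of Simon~\cite{Sim90}. Every non-empty finite sequence in a finite semigroup $\Sg$ labels the leaves of an ordered tree of height at most $9|\Sg|$ such that each inner node is labelled by the product of its children, and has either two children, or at least three children all labelled by the same idempotent.

\section{Coherent Automata}\label{s:coherent}

In this section we define leaks and coherent automata. We then show that a finite semigroup describes all words of a coherent automaton, with a uniform bound on probabilities.

\subsection{Leaks and the two iterations}

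A \emph{type} is a pair of graphs $x=(X,X^+)$ with $X\subseteq X^+$. We write likewise $y=(Y,Y^+)$, $e=(E,E^+)$ and $g=(G,G^+)$. Types are multiplied componentwise. The type $x$ is \emph{realizable} if there are words $u_m$ with $[u_m]=X^+$ whose arrays converge to an array with support $X$. In that case, for each $\delta>0$ some word of support $X^+$ follows $X$ from every state with probability at least $1-\delta$.

Let $e$ be an idempotent type. Its classes, and $\kappa$, are those of $E$. The \emph{closure} of a class is $\cl(C)=E^+(C)$. It contains $C$ and is closed under $E^+$.

\begin{definition}[Moves and leaks]
A \emph{move} of $e$ is a triple $(C,k,D)$, where $C,D$ are classes, $k\le\min(\kappa(C),\kappa(D))$, and $(r,k,q)\in E^+$ for some (equivalently, by (F1), all) $r\in C$ and $q\in D$. The moves $(C,\kappa(C),C)$ are \emph{trivial}, and all others are \emph{leaks}. A leak with $D\neq C$ is a \emph{transfer}. A leak is \emph{good} if $D$ is $C$ or $\{\top\}$ and $k$ is even. It is \emph{bad} if $D$ is $C$ or $\{\bot\}$ and $k$ is odd.
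\end{definition}

Thus a leak either changes the class or shows a priority smaller than the usual one. A transfer to a class that is not a sink is neither good nor bad.

\begin{definition}[Coherent idempotents]
The idempotent $e$ is \emph{coherent} if all its leaks are good, or all its leaks are bad, or it has exactly one leak.
\end{definition}

Sinks have no leaks, and edges into $\top$ and $\bot$ have priorities $0$ and $1$. So a coherent $e$ satisfies:
\begin{compactitem}
\item[(F2)] Each class $C$ has at most one transfer, and the target of a transfer has no leak. The classes meeting $\cl(C)$ are $C$ and this target, and they lie inside $\cl(C)$.
\end{compactitem}
We define two ways $f\in\{\sharp,\flat\}$ of selecting a move $(C,k_C,D_C)$ for each class $C$. The selection $\sharp$ takes the trivial move. The selection $\flat$ takes the transfer of $C$ if there is one, and otherwise the move $(C,k,C)$ with least $k$. Put $e^f=(E^f,E^+)$, where
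\[E^f=\{(s,\min(l,k_C),t)\mid C\text{ a class},\ r\in C,\ (s,l,r)\in E,\ t\in D_C\}.\]
For $f=\sharp$ this is the graph $E^\sharp$ defined earlier. Intuitively, $e^\sharp$ describes a repetition too short for any leak to occur, and $e^\flat$ a repetition so long that the leaks take effect. From (F2) we get:
\begin{compactitem}
\item[(F3)] The type $e^f$ is idempotent. Its classes are the classes $C$ of $e$ with $D_C=C$, the least priority of such a class is $k_C$, and every edge of $E^f$ ends in one of them.
\end{compactitem}

\begin{definition}[Coherent automata]
Let $\Sg$ be the least set of types that contains $([a],[a])$ for all $a\in\Sigma$, is closed under products, and contains $e^\sharp$ and $e^\flat$ for each of its coherent idempotents $e$. The automaton $\A$ is \emph{coherent} if all idempotents of $\Sg$ are coherent.
\end{definition}

\begin{lemma}\label{l:real}
Every type in $\Sg$ is realizable.
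\end{lemma}

In particular, $\A$ is coherent whenever each realizable idempotent has at most one leak.

\begin{lemma}\label{l:rank}
Let $N=|Q|\,|\Pi|$. There is a function $\rk:\Sg\to\{1,\dots,N\}$ with $\rk(xy)\le\min(\rk(x),\rk(y))$, such that $\rk(e^f)<\rk(e)$ whenever $e$ is a coherent idempotent and $e^f\ne e$.
\end{lemma}

\begin{proposition}\label{p:gen}
The elements of $\Sg$ can be generated nondeterministically in polynomial space. Hence coherence is decidable in PSPACE.
\end{proposition}
\begin{proof}
Write an element of $\Sg$ as an expression in which every iteration changes its argument. By Lemma~\ref{l:rank}, iterations are nested at most $N$ deep. Guess the factors of a product one at a time and store only the running product. Each factor is a letter, or is $e^f$ for a recursively generated $e$ that is checked to be a coherent idempotent. This needs at most $N+1$ stack frames of polynomial size. We can thus search for an incoherent idempotent, and Savitch's theorem applies.
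\end{proof}

\subsection{Representing words by types}

We compare words with types in two ways. Each is given by two sets of sinks $\Lo,\Hi$ and a total order $\sqsubseteq$ on priorities.
\begin{compactitem}
\item \emph{Signed:} $\Lo=\{\bot\}$, $\Hi=\{\top\}$, and $1\sqsubset3\sqsubset5\sqsubset\cdots\sqsubset4\sqsubset2\sqsubset0$.
\item \emph{Unsigned:} $\Lo=\{\bot,\top\}$, $\Hi=\emptyset$, and $\sqsubseteq$ is the usual order $\le$.
\end{compactitem}
In both cases $k'\sqsubseteq k$ implies $\min(k',l)\sqsubseteq\min(k,l)$.

\begin{definition}[Representation]
A word $u$ is \emph{$c$-represented} by $x$ if $[u]=X^+$ and the following holds for each $(s,k,t)\in X$ with $t\notin\Hi$. With probability at least $c$, the path from $s$ on $u$ ends in $\Lo$, or ends in $t$ and has a priority $k'\sqsubseteq k$.
\end{definition}

The next lemma is the central step. Its constant does not depend on the length of the word.

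\begin{lemma}\label{l:key}
Let $\A$ be coherent, and fix one of the two comparisons. One can compute $c>0$ and $H\in\mathbb N$ such that every $u\in\Sigma^+$ has a factorization tree of height at most $H$ with the following properties. Each node carries a type in $\Sg$ that $c$-represents its word. The leaves are letters. Each inner node has two children, or has at least three children that all carry the same idempotent.
\end{lemma}

\begin{corollary}\label{c:ramsey}
After decreasing $c$, the following also holds. Every $w\in\Sigma^\omega$ can be written $u_0u_1u_2\cdots$, with boundaries in any prescribed infinite set, so that $u_0$ is $c$-represented by some $x_0\in\Sg$ and all $u_i$, $i\ge1$, are $c$-represented by one idempotent $e\in\Sg$.
\end{corollary}

\section{Decidable Problems for Coherent Automata}\label{s:decide}

In this section $\A$ is coherent. We first solve the three qualitative problems, and then approximate the value.

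\subsection{The positive, almost and limit problems}

Call a leak $(C,k,D)$ \emph{losing} if $D=C$ and $k$ is odd, or if $D\ne C$ and $D$ is odd. Call it \emph{winning} otherwise. Bad leaks are losing and good leaks are winning. So the leaks of a coherent idempotent $e$ are all losing or all winning. Let $e^*=e^\sharp$ if they are all losing, and $e^*=e^\flat$ otherwise. In the next lemma $D_C$ refers to this selection.

\begin{lemma}\label{l:tail}
Let $u_1,u_2,\dots$ be $c$-represented by an idempotent $e\in\Sg$ in the signed sense, and let $w=u_1u_2\cdots$.
\begin{compactenum}
\item If $C$ is a class of $e$ and $D_C$ is an odd class of $e^*$, then $\Prb^w_q(\Phi)=0$ for all $q\in\cl(C)$.
\item If $e^*$ has no even class, then $\Prb^w_q(\Phi)=0$ for all $q\in Q$.
\end{compactenum}
\end{lemma}
\begin{proof}
Call a class of $e$ \emph{doomed} if it is odd and all its leaks are losing. If $D_C$ is odd in $e^*$, then $C$ is doomed. This is immediate for $\sharp$. For $\flat$, a winning leak of $C$ would make $D_C$ even in $e^*$, so $C$ has no leak and is odd. By (F2), all classes in the closure of a doomed class are doomed. It therefore suffices to prove that $w$ is rejected almost surely from any $E^+$-closed set $R$ all of whose classes are doomed.

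Note that $\top\notin R$. Fix a state $r_C$ in each class $C\subseteq R$. Every state of $R$ has an $E$-edge to some $r_C$, and $(r_C,\kappa(C),r_C)\in E$. So, with probability at least $c^2$, the next two blocks either reach $\bot$, or the second of them is a loop on $r_C$ of priority $k'\sqsubseteq\kappa(C)$. In the latter case $k'\le\kappa(C)$, since $\kappa(C)$ is odd.

Almost surely, then, the run reaches $\bot$ or makes infinitely many such loops on one state $r_C$. Cut the run at the starts of these loops. Each piece is a loop on $r_C$ of some priority $k\le\kappa(C)$, so $(C,k,C)$ is a move. As $C$ is doomed, $k$ is odd. Hence the run is rejected.
\end{proof}

\begin{proposition}\label{p:criteria}
In the following, $x$ ranges over $\Sg$ and $g$ over the idempotents of $\Sg$.
\begin{compactenum}
\item The positive problem has answer yes iff some $g$ has an even class.
\item The almost problem has answer yes iff, for some $x$ and $g$, the set $X^+(I)$ is closed under $G^+$ and all classes of $g$ inside it are even.
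\item The limit problem has answer yes iff, for some $x$ and $g$, the set $X(I)$ lies in the union of the even classes of $g$.
\end{compactenum}
Item 3 remains valid when $\alpha$ is replaced by any distribution on $Q$, and $I$ by its support.
\end{proposition}
\begin{proof}
\noindent{\bf Sufficiency.}
Let $0<\delta<1$. By Lemma~\ref{l:real}, there are words $v_1,v_2,\dots$ of support $G^+$ such that $v_i$ follows $G^\sharp$ from every state with probability at least $1-\delta2^{-i}$. If all blocks from some point on follow $G^\sharp$, then the run is eventually in one class $C$ at all boundaries, and each later block has priority $\kappa(C)$. So $v=v_1v_2\cdots$ is accepted with probability at least $1-\delta$ from every state of an even class.

Item 1 follows because all states are reachable. For item 3, prefix $v$ with a word that follows $X$ with probability at least $1-\delta$. For item 2, prefix $v$ with a word of support $X^+$. The run is then in $X^+(I)$ at all boundaries, and by the Borel--Cantelli lemma almost surely only finitely many blocks fail to follow $G^\sharp$.

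\head{Necessity.}
Factorize a word $w$ by Corollary~\ref{c:ramsey} in the signed sense, and put $g=e^*$. If $g$ has no even class, then $\Prb^w(\Phi)=0$ by Lemma~\ref{l:tail}. This gives item 1.

Suppose $\Prb^w(\Phi)=1$, and let $x=x_0e$. The set $X^+(I)$ is the support of the distribution after $u_0u_1$, and it is closed under $G^+=E^+$. A class $C$ of $g$ in this set is a class of $e$ with $D_C=C$, and it is reached with positive probability. By Lemma~\ref{l:tail}, applied to $u_2u_3\cdots$, it is even. This gives item 2.

Suppose the condition in item 3 fails, and let $x=x_0g$. By (F3), some $X$-edge leads from a state $s\in I$ to an odd class of $g$. So there are an $X_0$-edge from $s$ to some $t$, and an $E$-edge from $t$ to a state $r$ of a class $C$ of $e$ with $D_C$ odd in $g$. Neither $t$ nor $r$ is $\top$. Hence $u_0u_1$ leads from $s$ to $r$ or $\bot$ with probability at least $c^2$. Lemma~\ref{l:tail} gives $\Prb^w(\Phi)\le1-c^2\min_{q\in I}\alpha(q)$, and this bound does not depend on $w$.
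\end{proof}

\begin{proposition}\label{p:hard}
The three problems are PSPACE-hard for simple B\"uchi automata. Deciding whether an automaton is simple is PSPACE-hard.
\end{proposition}

The conditions of Proposition~\ref{p:criteria} can be checked in polynomial space by Proposition~\ref{p:gen}. Simple automata are coherent by Proposition~\ref{p:simple} below, so the lower bound applies. We obtain the main theorem.

\begin{theorem}\label{t:main}
Coherence is decidable in PSPACE. The positive, almost and limit problems are PSPACE-complete for coherent parity automata.
\end{theorem}

\subsection{Approximating the value}

A non-empty set $W\subseteq Q$ is \emph{limit-sure} if, for every $\epsilon>0$, some word is accepted with probability at least $1-\epsilon$ from each state of $W$. Equivalently, the limit problem has answer yes for the uniform distribution on $W$.

\begin{lemma}\label{l:levy}
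The value is the supremum of $\alpha M_u\mathbf 1_W$ over $u\in\Sigma^+$ and limit-sure sets $W$, or $0$ if there is no such set.
\end{lemma}

\begin{lemma}\label{l:short}
Given a rational $\epsilon>0$, one can compute $\ell$ with the following property. For every distribution $\beta$, every $h:Q\to[0,1]$ with $h(\bot)=0$ and $h(\top)=1$, and every $u\in\Sigma^+$, some word $u'$ of length at most $\ell$ satisfies $\beta M_{u'}h\ge\beta M_uh-\epsilon$.
\end{lemma}

\begin{theorem}\label{t:value}
Given a coherent parity automaton and a rational $\epsilon>0$, one can compute a rational number within $\epsilon$ of its value.
\end{theorem}
\begin{proof}
Compute the limit-sure sets by Proposition~\ref{p:criteria}. They do not contain $\bot$, and they remain limit-sure when $\top$ is added. By Lemmas~\ref{l:levy} and~\ref{l:short}, it suffices to maximize $\alpha M_u\mathbf 1_W$ over these sets and the words of length at most $\ell$.
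\end{proof}

Approximation cannot be replaced by exact comparison with a rational threshold, which is undecidable already for hierarchical automata~\cite{CSV17}.

\section{Subclasses of Coherent Automata}\label{s:sub}

In this section we characterize the simple automata, determine their languages, and compare coherent with leaktight automata.

\subsection{Simple automata}

\begin{proposition}\label{p:simple}
An automaton is simple iff every idempotent of $\Sg$ has no leak and satisfies $\cl(C)=C$ for all its classes $C$.
\end{proposition}

With Propositions~\ref{p:gen} and~\ref{p:hard} and Theorems~\ref{t:main} and~\ref{t:value}, this gives the following. It applies in particular to structurally simple automata, which are simple~\cite{CT12}.

\begin{theorem}\label{t:simple}
Simplicity is a PSPACE-complete property. For simple parity automata the positive, almost and limit problems are PSPACE-complete, and the value can be computed to any precision.
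\end{theorem}

\subsection{Closure properties for simple automata}

The \emph{positive language} of $\A$ is $\{w\mid\Prb^w(\Phi)>0\}$, and its \emph{almost language} is $\{w\mid\Prb^w(\Phi)=1\}$.

\begin{theorem}\label{t:regular}
If no idempotent of $\Sg$ has a leak, then both languages of $\A$ are $\omega$-regular. Under either semantics, simple parity automata recognize exactly the $\omega$-regular languages. Their languages are therefore closed under union, intersection and complement.
\end{theorem}

\subsection{Leaktight automata}\label{s:leaktight}

\begin{proposition}\label{p:leaktight}
Leaktight B\"uchi and coB\"uchi automata are coherent. The value of a leaktight automaton on finite words can be computed to any precision.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:real}, a transfer in an idempotent of $\Sg$ would contradict leaktightness. Every leak is therefore of the form $(C,k,C)$, with $C$ not a sink and $k<\kappa(C)$. With two priorities, $k$ is the smaller one. So all leaks are good or all are bad.

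For finite words, give all states priority $3$. Add a letter that sends final states to a new sink $\top$ and the other states to a new sink $\bot$. The value is unchanged. An idempotent realized by words containing the new letter has only sinks as classes, and the other idempotents have no transfer. So there is no leak, and Theorem~\ref{t:value} applies.
\end{proof}

\begin{example}
Consider the following B\"uchi automaton from~\cite{BGB12}, with initial and accepting state $s$. The letter $a$ leads from $s$ to $s$ or $t$, each with probability $1/2$, and fixes $t$. The letter $b$ sends $t$ to $s$ and $s$ to $\bot$. The positive language is not $\omega$-regular~\cite{BGB12}, and the words $(a^mb)^2$ show that the automaton is not leaktight.

It is nevertheless coherent. An idempotent realized by powers of $a$ has classes $\{t\}$ and $\{\bot\}$ and no leak. On a word containing $b$, all paths that avoid $\bot$ are in $s$ after the first $b$. An idempotent realized by such words thus has at most one class $C\ne\{\bot\}$, and all edges inside $C$ have the priority of $s$. Its only possible leak is $(C,1,\{\bot\})$.
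\end{example}

\section{Undecidable Problems with Two Leaks}\label{s:undec}

In this section we show that one good and one bad leak suffice for undecidability. The comparison of two products of probabilities comes from~\cite{BGB12,GO10}. Independent rounds with three priorities are used in~\cite{BFG25} for weakly revealing POMDPs. We add a damping step that makes the automaton leaktight.

\begin{theorem}\label{t:undec}
Consider automata in which each realizable idempotent has at most two leaks.
\begin{compactenum}
\item The positive, almost and limit problems are undecidable for those that are leaktight and have three priorities. Indeed, no algorithm separates those that accept some word with probability $1$ from those that accept every word with probability $0$.
\item The limit problem is undecidable for those whose condition is to reach $\top$.
\end{compactenum}
\end{theorem}
\begin{proof}
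Let $\mathcal B$ be a probabilistic automaton on finite words over $\Gamma$, with acceptance probability $\pi(v)$. It is undecidable whether $\pi(v)>1/2$ for some $v$~\cite{Paz71,GO10}.

\head{Construction.}
Take two copies $\mathcal B_+$ and $\mathcal B_-$ of $\mathcal B$, an initial state $o$, and two states $\mathit{yes}$ and $\mathit{no}$. The state $\mathit{no}$ has priority $1$, the state $\mathit{yes}$ has priority $2$, and all others have priority $3$. The alphabet is $\Gamma\cup\{\lstart,\lnext,\lstop\}$. Every letter leads from every state to $o$ with probability $1/2$. With the remaining probability it acts as follows.
\begin{compactitem}
\item $\lstart$, from any state, picks a copy uniformly and enters its initial distribution.
\item A letter of $\Gamma$ acts in each copy as in $\mathcal B$.
\item $\lnext$ restarts $\mathcal B_+$ from its final states, and restarts $\mathcal B_-$ from its non-final states.
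\item $\lstop$ sends $\mathcal B_+$ to $\mathit{yes}$ and $\mathcal B_-$ to $\mathit{no}$.
\item In all other cases the next state is $o$.
\end{compactitem}
Every non-empty word leads from every state to $o$ with probability at least $1/2$. So a limit of transition matrices has a single recurrence class, and the automaton is leaktight. For the same reason a realizable idempotent has a single class, and hence at most two leaks.

\head{Correctness.}
A \emph{round} extends from one $\lstart$ to just before the next. Rounds are independent, and a round can visit $\mathit{yes}$ or $\mathit{no}$ only at its first $\lstop$. Suppose it begins with $\lstart\,v_1\,\lnext\cdots v_j\,\lnext\,v'\,\lstop$, where $v_1,\dots,v_j,v'\in\Gamma^*$, and let $L$ be the length of this prefix. The two visits then have probabilities
\[a=2^{-L-1}\prod_{i\le j}\pi(v_i)\qquad\text{and}\qquad b=2^{-L-1}\prod_{i\le j}(1-\pi(v_i)).\]
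A word with finitely many rounds is rejected. For other words, the Borel--Cantelli lemmas show that the acceptance probability is $1$ if $\sum a=\infty$ and $\sum b<\infty$, with sums over all rounds, and is $0$ otherwise.

If $\pi\le1/2$ everywhere, then $a\le b$ in each round, and every word has probability $0$. Suppose $\pi(v)>1/2$, and let $\eta=(1-\pi(v))/\pi(v)<1$. The round $\lstart\,(v\,\lnext)^j\,\lstop$ has $a_j>0$ and $b_j=\eta^ja_j$. For $j=1,2,\dots$, play this round $\lceil1/a_j\rceil$ times. Then $\sum a=\infty$ and $\sum b\le2\sum_j\eta^j<\infty$. This proves item 1.

For item 2, turn $\mathit{yes}$ and $\mathit{no}$ into $\top$ and $\bot$. Every class that is not a sink contains $o$, so there are at most two leaks, one to each sink. If $\pi\le1/2$ everywhere, the value is at most $1/2$. Otherwise, repeating the $j$-th round forever reaches $\top$ with probability $1/(1+\eta^j)$, and the value is $1$.
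\end{proof}

\begin{remark}\label{r:fgko}
Item 1 contradicts the statement on leaktight parity automata in the abstract of~\cite{FGKO15}, when leaktightness is read as defined there. The obstruction is that adding a register for the least priority seen can destroy leaktightness. The results of~\cite{FGKO15} on finite words are not affected. A leak in our sense is a leak, in their sense, of the automaton with this register. So the automata that remain leaktight with the register are coherent.
\end{remark}

\begin{remark}\label{r:robust}
Under either semantics, the language in item 1 is the intersection of the languages of a leaktight B\"uchi automaton ($\mathit{yes}$ infinitely often) and a leaktight coB\"uchi automaton ($\mathit{no}$ finitely often). So no class containing both kinds has decidable emptiness and is effectively closed under intersection. In particular, the languages of coherent automata are not effectively closed under intersection.
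\end{remark}

\section{Conclusion}

When leaks do not compete, it suffices to repeat a word either so briefly that no leak occurs or so long that the leaks take effect. This gives optimal PSPACE algorithms for the three qualitative parity problems, and an approximation algorithm for the value, on a class that contains all simple automata and is not contained in the leaktight ones. The boundary between one and two leaks is exact. We do not claim that every pattern of two leaks leads to undecidability. In particular, we leave open the limit problem when several transfers share a target that is not a sink. The exact complexity of approximating the value is also open.

\section*{Appendix}
\appendix

\section{Details of Section \ref{s:coherent}}

\head{Details of Lemma \ref{l:real}.}
\begin{proof}
Arrays are multiplied by concatenating paths. This product is continuous and multiplies supports. So realizable types, which include the letters, are closed under products.

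Let $e$ be a coherent realizable idempotent. The closure $\mathcal M$ of $\{M_u\mid[u]=E^+\}$ is a closed semigroup, and it contains an array $M$ with support $E$. The powers of an array with idempotent support $F$ converge to an array with support $F^\sharp$. Indeed, the chain almost surely enters a class, which is aperiodic, and there it takes an edge of least priority. So $M^\infty=\lim_jM^j\in\mathcal M$ realizes $e^\sharp$.

Fix $u$ with $[u]=E^+$. The array $M^\infty M_u^\infty M^\infty\in\mathcal M$ has support $E^\sharp(E^+)^\sharp E^\sharp$. We show that this graph is $E^\flat$. Take edges
\[(s,l,r)\in E^\sharp,\qquad(r,j,z)\in(E^+)^\sharp,\qquad(z,l',t)\in E^\sharp,\]
where $r\in C$ and $t\in D$ for classes $C,D$ of $e$. With $k=\min(\kappa(C),j,l')$, the triple $(C,k,D)$ is a move, and the composite edge is $(s,\min(l,k),t)$.

The class $D$ lies in the $E^+$-class of $z$. So $D$ has no transfer, since its target would have a transfer back, against (F2). If $C$ has a transfer, it follows that $D\ne C$, and the move is that transfer. Otherwise $D=C$. Then $C$ lies in the $E^+$-class of $z$, so $j$ is at most the priority of every move $(C,k',C)$. In both cases $(C,k,D)$ is the move selected by $\flat$. Conversely, each edge $(s,l,r)\in E^\sharp$ can be continued in this way, and by (F1) we may choose any $t\in D_C$.
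\end{proof}

\head{Details of Lemma \ref{l:rank}.}
\begin{proof}
Lift a graph $X$ to the relation $\widehat X$ on $Q\times\Pi$ that links $(s,j)$ to $(t,\min(j,k))$ for each $(s,k,t)\in X$. Lifting respects products. Let $\rk(x)$ be the Boolean rank of $\widehat X$, that is, the least number of rectangles whose union is $\widehat X$. Then $1\le\rk(x)\le N$, and the rank of a product is at most that of each factor.

Let $e$ be a coherent idempotent. A \emph{cell} is a set $C\times\{j\}$, with $C$ a class and $j\in\Pi$, $j\le\kappa(C)$. Let $m$ be the number of cells. Cells are closed under $\widehat E$, and their elements have loops. If two loops lie in one rectangle contained in $\widehat E$, their base points are linked in both directions. Hence $\rk(e)\ge m$. Each row of the lift of $E^f$ is a union of cells, so $\rk(e^f)\le m$.

If $f$ selects a leak of some class $C$, then by (F2) no row uses the cell $C\times\{\kappa(C)\}$. So $\rk(e^f)<m$.

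Otherwise $e^f=e^\sharp$. If $e^\sharp\neq e$, take $(s,l,t)\in E\setminus E^\sharp$. Then $\widehat E$ links $(s,l)$ to $(t,l)$, which is in no cell. By idempotence this link factors through arbitrarily long paths, and so through a point with a loop. That point is in no cell, since cells are closed. Hence $\rk(e)\ge m+1$.
\end{proof}

\head{Details of Lemma \ref{l:key}.}
\begin{proof}
We treat products and iterations, and then bound the height.

\head{Products.}
If $u$ is $c$-represented by $x$ and $v$ is $c'$-represented by $y$, then $uv$ is $cc'$-represented by $xy$. Indeed, let $(s,k,q)\in X$ and $(q,l,t)\in Y$ with $t\notin\Hi$. Then $q\notin\Hi$, since $\Hi$ consists of sinks. Apply the two bounds in turn. A path that enters $\Lo$ stays there, and $\min$ is monotone for $\sqsubseteq$.

\head{Choice of an iteration.}
Let $e\in\Sg$ be idempotent, let $u_1,\dots,u_m$ have support $E^+$, where $m\ge3$, and put $v=u_2\cdots u_{m-1}$. Fix a state $r_C$ in each class $C$. For each state $z$, fix an edge of $E^\sharp$ leaving $z$, of priority $l_z$ and into a class $D(z)$. A path on $v$ from $r_C$ to $z$ of priority $j$ determines the move
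\[(C,\ \min(\kappa(C),j,l_z),\ D(z)).\]
So reading $v$ from $r_C$ gives a random move $(C,k,D)$. We choose $f\in\{\sharp,\flat\}$ so that, for each $C$, with probability at least $1/2$,
\begin{equation}\label{e:below}
D_C\subseteq\Hi,\qquad\text{or}\qquad D\subseteq\Lo,\qquad\text{or}\qquad D=D_C\text{ and }k\sqsubseteq k_C.
\end{equation}
\begin{compactitem}
\item If all leaks are bad, take $\sharp$. A leak goes to $\bot$ or has an odd priority below $\kappa(C)$, so \eqref{e:below} always holds.
\item If all leaks are good and the comparison is unsigned, take $\sharp$. A leak goes to $\top\in\Lo$ or lowers the priority, so \eqref{e:below} always holds.
\item If all leaks are good and the comparison is signed, take $\flat$. If $C$ has a leak, then $D_C=\{\top\}$, or all moves of $C$ return to $C$ and $k_C$ is even and least among them. Again \eqref{e:below} always holds.
\item Otherwise there is a single leak, say of $C$. Take $\flat$ if the random move of $C$ is this leak with probability at least $1/2$, and $\sharp$ if not. The other classes have only their trivial move.
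\end{compactitem}

\head{Iterations.}
Suppose each $u_i$ is $c$-represented by $e$. We claim that $u_1\cdots u_m$ is $(c^2/2)$-represented by $e^f$. By (F1), an edge of $E^f$ has the form $(s,\min(l,k_C),t)$, with $(s,l,r_C)\in E$, $l\le\kappa(C)$ and $t\in D_C$. Assume $t\notin\Hi$, so that $r_C\notin\Hi$.

With probability at least $c$, the word $u_1$ leads from $s$ to $\Lo$, or to $r_C$ with a priority $l'\sqsubseteq l$. From $r_C$, with probability at least $1/2$, the word $v$ leads with some priority $j$ to some state $z$ so that \eqref{e:below} holds. If $D(z)\subseteq\Lo$, then $u_m$ leads from $z$ to $\Lo$ with probability at least $c$. Otherwise $D(z)=D_C$ and $(z,l_z,t)\in E$. So, with probability at least $c$, the word $u_m$ leads to $\Lo$, or to $t$ with a priority $l''\sqsubseteq l_z$. In this last case the whole path has priority
\[\min(l',j,l'')\ \sqsubseteq\ \min(l,j,l_z)\ =\ \min\bigl(l,\min(\kappa(C),j,l_z)\bigr)\ \sqsubseteq\ \min(l,k_C).\]
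This proves the claim.

\head{Height.}
Consider trees in which a leaf $a$ carries $([a],[a])$, a binary node carries the product of its children, and a node with at least three children, all carrying an idempotent $e$, carries $e^f$ for the $f$ chosen above. Let $B=9|\Sg|$. We prove by induction on $i\le N$ that each $u\in\Sigma^+$ can be written $v_1\cdots v_m\,v$, with $m\ge0$, so that all these factors have trees of height at most $i(B+1)$ and the types of $v_1,\dots,v_m$ have rank at most $N-i$. For $i=0$, take the letters.

For the step, put $d=i(B+1)+B$. Call a segment $v_a\cdots v_b$ \emph{dropping} if it has a tree of height at most $d$ whose type has rank less than $N-i$. A segment with no dropping subsegment has a tree of height at most $d$. To see this, apply Simon's theorem to its sequence of types. If $e^f=e$ at every node with at least three children, Simon's tree is a tree in our sense. Otherwise a lowest node with $e^f\ne e$ gives a dropping subsegment, by Lemma~\ref{l:rank}.

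Choose a maximal family of disjoint dropping segments of $v_1\cdots v_m$. The gaps between them have no dropping subsegment. Join each non-empty gap by a binary node to the dropping segment on its right, or to $v$ for the last gap. Products do not increase the rank, so this completes the step.

For $i=N$ we must have $m=0$. So $u$ has a tree of height at most $H=N(B+1)$. Letters are $\theta$-represented, and each level replaces a constant $c'$ by at worst $c'^2/2$. Applying this map $H$ times to $\theta$ gives $c$.
\end{proof}

\head{Details of Corollary \ref{c:ramsey}.}
\begin{proof}
Colour each pair of allowed positive positions by a type that represents the factor between them. Ramsey's theorem gives infinitely many consecutive blocks with the same colour $x$. Group them $|\Sg|!$ at a time. By the product rule, each group is $c^{|\Sg|!}$-represented by the idempotent $x^{|\Sg|!}$. The prefix $u_0$ is represented by Lemma~\ref{l:key}.
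\end{proof}

\section{Details of Section \ref{s:decide}}

\head{Details of Proposition \ref{p:hard}.}
\begin{proof}
We use the reduction of~\cite{CT12} from the PSPACE-complete problem of whether $l$ deterministic finite automata over $\Gamma$ accept a common word~\cite{Koz77}. Take their disjoint union, a sink $\bot$, and an initial state $s$ that is the only B\"uchi state. The letter $\lstart$ leads from $s$ to one of the $l$ initial states, uniformly. The letter $\lstop$ leads from their final states to $s$. Letters of $\Gamma$ act inside the $l$ automata, and all other transitions go to $\bot$.

If $v$ is a common word, then $(\lstart\,v\,\lstop)^\omega$ is accepted with probability $1$. If there is none, at least a fraction $1/l$ of the mass outside $\bot$ is lost between any two occurrences of $\lstart$, counting the second. So every word is accepted with probability $0$.

This automaton is simple. Let $m_i$ be the mass outside $\bot$ at time $i$. Each state other than $\bot$ has mass $0$ or at least $m_i/l$. Each change of $m_i$ multiplies it by at most $1-1/l$. So $m_i$ tends to $0$ or is eventually constant, and in both cases the process is simple.

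For the second claim, attach a bit, initially $0$, to the states other than $\bot$. The letter $\lstart$ now also sets the bit to $1$ with probability $1/2$. A new letter $\lstart'$ acts like the old $\lstart$ and sets the bit to $0$. If $v$ is a common word, concatenate the words $(\lstart\,v\,\lstop)^j\,\lstart'\,v\,\lstop$ for $j=1,2,\dots$. For every $i$, the state $(s,0)$ has mass $2^{-i}$ infinitely often, so the process is not simple. Suppose there is no common word. On a word with infinitely many start letters, the mass outside $\bot$ tends to $0$. On any other word, all transitions are eventually deterministic. In both cases the process is simple.
\end{proof}

\head{Details of Lemma \ref{l:levy}.}
\begin{proof}
Following $u$ by a word that is nearly sure from $W$ shows that $\val(\A)\ge\alpha M_u\mathbf 1_W$.

Conversely, there are finitely many sets of states. So for some $\epsilon>0$, every non-empty set from each of whose states one word is accepted with probability at least $1-\epsilon$ is limit-sure. Fix $w$. Let $w_i$ be its suffix after $i$ letters, let $q_i$ be the random state at time $i$, and let $W_i=\{q\mid\Prb^{w_i}_q(\Phi)\ge1-\epsilon\}$. Each $W_i$ is empty or limit-sure. By the Markov property and L\'evy's zero--one law, $\Prb^{w_i}_{q_i}(\Phi)$ tends almost surely to the indicator of $\Phi$. Hence $\liminf_i\Prb^w(q_i\in W_i)\ge\Prb^w(\Phi)$.
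\end{proof}

\head{Details of Lemma \ref{l:short}.}
\begin{proof}
Use the trees of Lemma~\ref{l:key} for the unsigned comparison. Fix a rational $\delta>0$ and let $K=\lceil|Q|/(c\delta)\rceil$. For each idempotent $e\in\Sg$ and each $f\in\{\sharp,\flat\}$, find by enumeration a word $v_{e,f}$ that follows $E^f$ from every state with probability at least $1-\delta$. The search ends by Lemma~\ref{l:real}. Let $L(\delta)$ bound the lengths of these words.

Let $u=u_1\cdots u_m$, where $m\ge2K$ and each $u_i$ is $c$-represented by an idempotent $e\in\Sg$. We show that for some $j<K$, some $i>m-K$ and some $f$, replacing $u_{j+1}\cdots u_i$ by $v_{e,f}$ lowers $\beta M_uh$ by at most $3\delta$. Put
\[\nu_j=\beta M_{u_1\cdots u_j},\qquad h_j=M_{u_{j+1}\cdots u_m}h,\]
so that $\nu_jh_j=\beta M_uh$ for all $j$.

\head{The left cut.}
Call a state $z$ \emph{settled} if $z\in\cl(D)$ for every class $D$ into which $z$ has an $E$-edge. By (F2), such a state has $E$-edges into exactly one class $C(z)$. Sinks are settled.

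From an unsettled state $z$, the next block enters, with probability at least $c$, a class whose closure does not contain $z$. This is the class witnessing that $z$ is unsettled, or a sink. Closures are never left. So the sum $\sum_C\nu_j(\cl(C))$, which lies in $[0,|Q|]$, grows at each step by at least $c$ times the unsettled mass. Hence, for some $j<K$, the unsettled mass of $\nu_j$ is at most $\delta$.

\head{The right cut.}
Let $b_i(C)$ be the maximum of $h_i$ on $\cl(C)$. It is nondecreasing in $i$, since $\cl(C)$ is closed. So for some $i$ with $m-K<i\le m$ we have $b_i(C)-b_{i-1}(C)\le c\delta$ for all $C$. Let $\phi(D)$ be the minimum of $h_i$ on a class $D$, and let $\psi(C)$ be the largest $\phi(D)$ over the classes $D\subseteq\cl(C)$.

Take $z\in\cl(C)$ with $h_{i-1}(z)=b_{i-1}(C)$. It has $E$-edges to all states of some class $D\subseteq\cl(C)$, in particular to a state $r$ with $h_i(r)=\phi(D)$. With probability at least $c$, the block $u_i$ leads from $z$ to $r$ or to a sink in $\cl(C)$. At these states $h_i\le\psi(C)$. Therefore
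\[b_i(C)-c\delta\ \le\ h_{i-1}(z)\ \le\ b_i(C)-c\,\bigl(b_i(C)-\psi(C)\bigr),\]
and so $\psi(C)\ge b_i(C)-\delta$.

\head{The replacement.}
By coherence, one selection $f$ satisfies $\phi(D_C)=\psi(C)$ for all $C$ at once. If all leaks are bad, take $\sharp$, since $h_i(\bot)=0$. If all are good, take $\flat$, since $h_i(\top)=1$. If there is a single leak, take the better of the two.

Let $z$ be settled and $C=C(z)$. All $E^f$-edges from $z$ end in $D_C$. Since $j<i$ and $z\in\cl(C)$,
\[(M_{v_{e,f}}h_i)(z)\ \ge\ \psi(C)-\delta\ \ge\ b_i(C)-2\delta\ \ge\ h_j(z)-2\delta.\]
Averaging over $\nu_j$ gives $\nu_jM_{v_{e,f}}h_i\ge\nu_jh_j-3\delta$, as claimed.

\head{Induction on the height.}
We define a bound $\ell_d(\epsilon)$ that works for all $\beta$ and $h$ and all words with a tree of height at most $d$. Let $\ell_0(\epsilon)=1$. At an inner root, take $\delta=\epsilon/6$, and make the replacement above if there are more than $2K$ children. At most $2K$ children remain, and the loss is at most $\epsilon/2$. Shorten the remaining children one after another, each with loss at most $\epsilon/(4K)$. The induction hypothesis applies because every $M_v$ preserves the conditions on $h$. So we may take
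\[\ell_{d+1}(\epsilon)=2K\,\ell_d\bigl(\epsilon/(4K)\bigr)+L(\epsilon/6),\]
and finally $\ell=\ell_H(\epsilon)$.
\end{proof}

\section{Details of Section \ref{s:sub}}

\head{Details of Proposition \ref{p:simple}.}
\begin{proof}
We first prove a bound for simple processes, and then the two implications.

\head{A bound for simple processes.}
Let $(\mu_i)$ be simple with constant $\lambda$. Call $q$ \emph{heavy} at time $i$ if $\mu_i(q)>\lambda$. From some time $i_0$ on, the other states have total mass less than $\lambda\theta$. From then on, all successors of heavy states are heavy. We claim that, from a state $s$ that is heavy at a time $i\ge i_0$, each state is reached at each later time with probability $0$ or at least $\gamma=\lambda\exp(-1/(\lambda\theta))$.

Let $\nu_j$ be the distribution at time $j\ge i$ when starting from $s$ at time $i$, and let $R_j$ be its support. Put
\[\rho_j=\min_{q\in R_j}\frac{\nu_j(q)}{\mu_j(q)},\qquad\iota_j=\mu_{j+1}(R_{j+1})-\mu_j(R_j).\]
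Then $\rho_i\ge1$, $\iota_j\ge0$ and $\sum_j\iota_j\le1$. For $t\in R_{j+1}$, let $a$ be the $\mu$-mass that flows from $R_j$ to $t$ in this step. We have $a\ge\lambda\theta$, $\nu_{j+1}(t)\ge\rho_ja$ and $\mu_{j+1}(t)\le a+\iota_j$. Hence
\[\rho_{j+1}\ \ge\ \frac{\rho_j}{1+\iota_j/(\lambda\theta)}\ \ge\ \rho_j\exp\bigl(-\iota_j/(\lambda\theta)\bigr).\]
All states of $R_j$ are heavy, so the claim follows.

\head{Necessity.}
Let $\A$ be simple, and let $C$ be a class of an idempotent $e\in\Sg$. Take a word $v_0$ that reaches $C$ with positive probability. Take words $v_1,v_2,\dots$ of support $E^+$ such that $v_i$ follows $E$ with probability at least $1-2^{-i-1}$. On $v_0v_1v_2\cdots$, the mass of $C$ at the boundaries is bounded away from $0$. So we can fix $i$ with $2^{-i-1}<\gamma^2$ such that $v_i$ starts after time $i_0$ and some $r\in C$ is heavy at its start.

Let $(r,k,t)\in E^+$. A path on $v_i$ witnessing this edge visits a state $z$ of priority $k$. Apply the claim from $r$ to $z$ and from $z$ to $t$. With probability at least $\gamma^2$, the word $v_i$ leads from $r$ to $t$ with priority at most $k$. One of these paths follows $E$. So $t\in C$ and $k\ge\kappa(C)$. All states of $C$ have the same $E^+$-successors, and moves do not depend on the choice of $r$. Hence $\cl(C)=C$ and $C$ has no leak.

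\head{Sufficiency.}
Under the stated condition $\A$ is coherent. Factorize a word $w$ by Corollary~\ref{c:ramsey} in the unsigned sense. The classes of $e$ are closed under $E^+$, and each block takes any state into a class with probability at least $c$. So, along the boundaries $1,2,\dots$, the mass outside the classes tends to $0$ and the mass of each class is nondecreasing. Call a class \emph{charged} if its mass is eventually positive, and hence eventually at least some $m>0$.

Let $C$ be a charged class that is not a sink. No block leads from $C$ to a sink. So at all late boundaries each state of $C$ has mass at least $cm$. Now consider a position inside a late block $u_i=vv'$. Let $v$ and $v'$ be $c$-represented by $x$ and $y$, and put $T=X^+(C)$. Then $Y^+(T)=C$, so $T$ contains no sink.

Let $g$ be an idempotent power of $yex$. For each $t\in T$ we have $G^+(\{t\})=T$. So $T$ contains a class of $g$, whose closure is $T$. By hypothesis this class is $T$. Each $t\in T$ is therefore the end of a $G$-edge from $T$, and the last factor of that edge is an $X$-edge from $C$ to $t$. Hence $t$ has mass at least $c^2m$ at this position.

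The mass outside these sets $T$ and the charged sinks is at most the mass outside the classes at the previous boundary, which tends to $0$. So the process is simple.
\end{proof}

\head{Details of Theorem \ref{t:regular}.}
\begin{proof}
For a graph $X$, let $U_X$ be the regular language of non-empty words with support $X$. By Ramsey's theorem, the finitely many languages $U_XU_F^\omega$ with $F$ idempotent cover $\Sigma^\omega$. It suffices to show that, for $w\in U_XU_F^\omega$, membership in the positive and almost languages depends only on $X$ and $F$.

Coarsen the given factorization of $w$ by Corollary~\ref{c:ramsey} in the unsigned sense. Then $E^+=F$. Since $e$ has no transfer, $C$ is the only class of $e$ in $\cl(C)$. So the sets $\cl(C)$ are exactly the classes of $F$. Since $e$ has no leak, every $F$-edge inside $\cl(C)$ has priority at least $\kappa(C)$, and $\kappa(C)$ is also the least priority of $\cl(C)$ as a class of $F$.

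Each block takes any state into a class of $e$ with probability at least $c$. So the run almost surely enters some $\cl(C)$. If $C$ is not a sink, then $\cl(C)$ contains no sink, and of any two consecutive blocks the second has priority $\kappa(C)$ with probability at least $c^2$. Thus, almost surely, the run ends in a class of $F$ and is accepted iff that class is even.

The classes of $F$ reached with positive probability are those inside $(XF)(I)$. So $\Prb^w(\Phi)>0$ iff one of them is even, and $\Prb^w(\Phi)=1$ iff all of them are. This proves the first statement. It applies to simple automata by Proposition~\ref{p:simple}. Conversely, deterministic parity automata are simple and recognize all $\omega$-regular languages.
\end{proof}

\end{document}
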